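# SEMIPARAMETRIC DENSITY ESTIMATION IN HIGH DIMENSIONS: THE EXACT MINIMAX ERROR

Claude

*Autonomous unpublished manuscript*

This article determines how accurately a density on $\mathbb R^d$ can be estimated when a parametric start is only roughly correct. The start is a known product density or a normal density with unknown parameters. If the truth is within Kullback–Leibler distance $K$ of the start, with no smoothness assumed, the minimax Wasserstein error from $n$ observations is $\sqrt{2K/\lambda_n}$, where $\lambda_n$ is the $n$th eigenvalue of the diffusion operator of the start. If the logarithm of the adjustment factor is $L$-Lipschitz, the minimax Kullback–Leibler error is $L^2/(2\lambda_n)$. Both formulas hold uniformly in $d$, up to an arbitrarily small error and a constant factor in $n$, once $n/d$ is large. For the normal start, Wasserstein accuracy $\varepsilon$ therefore requires a sample of exact order $d^{\lfloor 2K/\varepsilon^2\rfloor}$ whenever $2K/\varepsilon^2>2$ is not an integer. Kernel adjustments are shown to fall far short of the optimum.

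**1. Introduction.** Density estimation becomes much harder as the dimension grows. Let $X_1,\dots,X_n$ be independent observations from a density $f$ on $\mathbb R^d$. The two classical approaches to estimating $f$ fail in different ways.

The parametric approach fits a model $g(x,\theta)$. A normal model needs only of order $d^2$ observations, but the error never falls below the distance from $f$ to the model. The nonparametric approach has no such floor, but its minimax rates over the usual smoothness classes have exponents of order $1/d$ [McDonald (2017), Niles-Weed and Berthet (2022)].

The semiparametric approach multiplies the parametric fit by a nonparametric factor. It was developed by Hjort and Glad (1995) and Hjort and Jones (1996). Naito (2004) embedded their estimators in the family

$$\hat f_\alpha(x)=g(x,\hat\theta)\,\frac{n^{-1}\sum_{i=1}^n\phi_h(X_i-x)\,g(X_i,\hat\theta)^{1-\alpha}}{\int\phi_h(t-x)\,g(t,\hat\theta)^{2-\alpha}\,dt},\tag{1.1}$$

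where $\phi_h$ is a kernel, and found the asymptotically best index $\alpha$. Outside the model, the gain over the kernel estimator is in general a constant factor. Hjort and Glad expected the approach to be most useful in higher dimensions. This leaves two questions. What is the best accuracy that *any* estimator can extract from a roughly correct start? Is it enough to remove the curse of dimensionality?

We answer both for two nonshrinking neighborhoods of a start $g$:

$$\mathcal F_{\rm KL}(K)=\{f:\mathrm{KL}(f,g)\le K\},\qquad \mathcal F_{\rm Lip}(L)=\{f:\log(f/g)\text{ is $L$-Lipschitz}\}.$$

The first involves no smoothness. It contains, for example, $g$ conditioned on any event of probability at least $e^{-K}$. We use the Wasserstein distance as the loss on the first and the Kullback–Leibler distance on the second. Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\mathcal L$ on $L^2(g)$, where

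$$\mathcal Lu=g^{-1}\nabla\cdot(g\nabla u).\tag{1.2}$$

We show that the two minimax errors are, respectively,

$$\sqrt{2K/\lambda_n}\qquad\text{and}\qquad L^2/(2\lambda_n),\tag{1.3}$$

in the sense of Theorems 1–3. For the standard normal start, $\lambda_n=k+1$ when $d^k\ll n\ll d^{k+1}$. Every fixed accuracy is thus reached with polynomially many observations, and (1.3) gives the exact exponent.

The closest earlier result known to us concerns regression. Bizeul and Klartag (2025) showed that Lipschitz regression under a Gaussian design has minimax squared error of order $\log d/\log n$. A staircase in $\log n/\log d$ also appears in the analysis of kernel regression by Ghorbani, Mei, Misiakiewicz and Montanari (2021). The upper bounds in these works rest on orthogonal projection. In the present problem, projection gives the first expression in (1.3) with the $\chi^2$ distance in place of $2K$, and that distance is unbounded on $\mathcal F_{\rm KL}(K)$. We use instead two refinements of the inequalities of Gross (1975) and Talagrand (1996), in which a higher eigenvalue serves as the constant.

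Their proofs build on the idea that polynomials in many independent variables decompose into nearly Gaussian pieces. That idea is due to De and Servedio (2014), Kane (2017) and Herry, Malicet and Poly (2024). We prove the version we need, which also keeps track of gradients and eigenvalues.

The estimators are constructed in Section 2 and analyzed in Section 3. Matching lower bounds are given in Section 4. Section 5 compares the optimum with the family (1.1). Supplementary remarks are collected in Section 6, and all proofs are in Section 7.

**2. Minimum entropy criterion.** For densities $f,g,p$, write

$$\mathrm{KL}(f,g)=\int f\log\frac fg,\qquad J(f,g)=4\int\bigl|\nabla\sqrt{f/g}\bigr|^2g,\qquad W(f,p)=\sup_\varphi\int\varphi\,(f-p),$$

where $\varphi$ ranges over bounded 1-Lipschitz functions. Thus $J$ is the relative Fisher information and $W$ is the Wasserstein distance of order one. The Euclidean norm is not rescaled by the dimension.

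Let $A\ge1$. A start $g(x)=\prod_{i=1}^de^{-V_i(x_i)}$ is called *$A$-regular* if each $V_i$ is smooth, $V_i''\ge-A$ everywhere, and $V_i''\ge1/A$ outside some interval of length $A$. The operator $\mathcal L$ then has discrete spectrum. We use the eigenbasis formed by products of one-dimensional eigenfunctions.

EXAMPLE 1 (Normal start). The standard normal density is 1-regular. Its eigenfunctions are the Hermite polynomials, and the eigenvalue is the degree.

EXAMPLE 2 (Mixture and skew-normal marginals). A product of marginals taken from a finite list of finite normal mixtures and skew-normal densities is $A$-regular, with $A$ independent of $d$.

EXAMPLE 3 (Local $L_2$-fitting). By formula (4.5) of Naito (2004), the leading bias of (1.1) at $\alpha=3/2$ is proportional to $g\,\mathcal L(f/g)$. The same operator drives the diffusion estimator of Botev, Grotowski and Kroese (2010).

Two settings are treated together. Each specifies a model, a fitted start $\hat g$, an integer $m$ and a linear space $\mathcal T$.

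*Setting P.* The model consists of one known $A$-regular density $g=\hat g$, and $m\ge d$. The space $\mathcal T$ is spanned by $x_1,\dots,x_d$ and the eigenfunctions belonging to $\lambda_0,\dots,\lambda_m$. We put $W_g=W$.

*Setting N.* The model consists of all nondegenerate normal densities, and $\hat g$ is the maximum likelihood fit. For some $k\ge2$, $\mathcal T$ is the space of polynomials of degree at most $k$, and $m=\dim\mathcal T-1$. For $g$ in the model, $J(f,g)$, the Wasserstein distance $W_g$ and Lipschitz constants are computed in coordinates that make $g$ standard. Hence $A=1$ and $\lambda_{m+1}=k+1$.

For two distributions, define

$$\Delta(P,Q)=\sup_{q\in\mathcal T}|P(q>0)-Q(q>0)|.$$

Let $F_n$ be the empirical distribution and let $\tau=(m/n)^{1/4}$. The sets $\{q>0\}$ have Vapnik–Chervonenkis dimension at most $3m$, so $E\Delta(f,F_n)\le C_0\sqrt{m/n}$ for an absolute constant $C_0$ [Devroye and Lugosi (2001)]. Therefore

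$$P\{\Delta(f,F_n)\le\tau\}\ge1-C_0\tau.\tag{2.1}$$

The first estimator makes the smallest adjustment of the start that is compatible with the data:

$$\hat f=\hat g\,\hat\xi=\arg\min\{\mathrm{KL}(p,\hat g):\Delta(p,F_n)\le\tau\}.\tag{2.2}$$

We put $\hat f=\hat g$ if no feasible $p$ has finite distance. Otherwise, since the constraint set is convex and closed in total variation, Csiszár (1975) shows that the minimizer exists, is unique and satisfies

$$\mathrm{KL}(p,\hat f)\le\mathrm{KL}(p,\hat g)-\mathrm{KL}(\hat f,\hat g)\qquad\text{for every feasible }p.\tag{2.3}$$

Criteria of this kind were studied by Barron and Sheu (1991) and Dudík, Phillips and Schapire (2007). As in projection pursuit [Friedman, Stuetzle and Schroeder (1984)], it is the whole distribution of each feature that is matched.

The second estimator is a center of the confidence set. For a density $f_0$ and $t>0$, let

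$$\mathcal R(f_0,t)=\inf_s\ \sup_{f,g}\Bigl\{W_g(f,s)-\sqrt{2\,\mathrm{KL}(f,g)/\lambda_{m+1}}\Bigr\}.\tag{2.4}$$

The infimum is over densities $s$. The supremum is over $g$ in the model and $f$ with $\mathrm{KL}(f,g)\le K$ and $\Delta(f,f_0)\le t$. Fix a sequence that is $L^1$-dense in the set of densities within Kullback–Leibler distance $K$ of the model. Let $f_0$ be its first member with $\Delta(f_0,F_n)\le2\tau$, and let $\check f$ be a density that attains $\mathcal R(f_0,3\tau)$ to within $\tau$. If there is no such member, put $\check f=\hat g$.

**3. Asymptotic theory.** We begin with two deterministic inequalities. All statements in this section apply to both settings, and no constant depends on $d$ or $m$.

PROPOSITION 1. *Given $A,M,\delta>0$, there is $\tau_0>0$ with the following property. Let $g$ be in the model, and suppose that*

$$\int f^2/g\le M,\qquad J(f,g)\le M.\tag{3.1}$$

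*Then every density $p$ with $\Delta(p,f)\le\tau_0$ satisfies*

$$\mathrm{KL}(f,\tilde g)\le\mathrm{KL}(p,\tilde g)+\frac{J(f,g)}{2\lambda_{m+1}}+\delta\tag{3.2}$$

*for every $\tilde g$ in the model with $\mathrm{KL}(\tilde g,g)\le M$.*

PROPOSITION 2. *Given $A,K,\delta>0$, there is $\tau_0>0$ such that $\mathcal R(f_0,\tau_0)\le\delta$ for every $f_0$ within Kullback–Leibler distance $K$ of the model.*

For standard normal $g$, the inequalities of Gross and Talagrand give $\mathrm{KL}\le J/2$ and $W^2\le2\,\mathrm{KL}$. The propositions say that both constants improve by the factor $k+1$ once the distributions of the polynomials of degree at most $k$ are accounted for. They lead to the following bounds.

THEOREM 1. *Given $A,M,\delta>0$, there is $C$ such that, for $n\ge Cm$, every $g$ in the model and every $f$ satisfying* (3.1),

$$P_f\Bigl\{\mathrm{KL}(f,\hat f)\le\frac{J(f,g)}{2\lambda_{m+1}}+\delta\Bigr\}\ge1-\delta.$$

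THEOREM 2. *Given $A,K,\delta>0$, there is $C$ such that, for $n\ge Cm$, every $g$ in the model and every $f$ with $\mathrm{KL}(f,g)\le K$,*

$$P_f\Bigl\{W_g(f,\check f)\le\sqrt{\frac{2\,\mathrm{KL}(f,g)}{\lambda_{m+1}}}+\delta\Bigr\}\ge1-\delta.$$

On $\mathcal F_{\rm Lip}(L)$ we have $J(f,g)\le L^2$, and concentration of measure bounds $\int f^2/g$ in terms of $A$ and $L$. Theorem 1 therefore applies to this class, and $\hat f$ does not use $L$. Estimating the parameters in Setting N changes neither bound.

**4. Optimality of the estimators.** The next theorem shows that both bounds are sharp for every regular start. It applies to all estimators, including those that know $g$.

THEOREM 3. *Given $A,K,L,\delta>0$, there is $c>0$ with the following property. Let $g$ be $A$-regular, let $1\le n\le cm$, and let $\bar f$ be any estimator whose values are probability distributions. Then*

$$\sup_{f\in\mathcal F_{\rm Lip}(L)}P_f\Bigl\{\mathrm{KL}(f,\bar f)\ge\frac{L^2}{2\lambda_m}-\delta\Bigr\}\ge1-\delta,$$

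$$\sup_{f\in\mathcal F_{\rm KL}(K)}P_f\Bigl\{W(f,\bar f)\ge\sqrt{\frac{2K}{\lambda_m}}-\delta\Bigr\}\ge1-\delta.$$

Theorems 1–3 give the precise meaning of (1.3). To express them as sample sizes, let $n_W$ be the least $n$ for which some estimator has Wasserstein error at most $\varepsilon$, with probability at least $1/2$, throughout $\mathcal F_{\rm KL}(K)$. Define $n_{\rm KL}$ likewise for the Kullback–Leibler error on $\mathcal F_{\rm Lip}(L)$. In Setting N the requirement is imposed for every $g$ in the model.

COROLLARY 1. *Let the start be the product of $d$ copies of a fixed regular density with spectral gap $\lambda_1$. Then*

$$n_W\asymp d^{\lfloor2K/(\lambda_1\varepsilon^2)\rfloor},\qquad n_{\rm KL}\asymp d^{\lfloor L^2/(2\lambda_1\varepsilon)\rfloor},$$

*provided that the ratio in the exponent exceeds $1$ and is not an integer. The implied constants do not depend on $d$. The same formulas hold in Setting* N, *with $\lambda_1=1$, provided that the ratio exceeds $2$ and is not an integer.*

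There is no logarithmic factor. The marginal enters the exponent only through its spectral gap, and its logarithmic Sobolev constant plays no part there.

**5. Comparison with kernel adjustments.** Consider (1.1) with the normal start and a normal kernel of covariance $h^2\hat\Sigma$, where $\hat\Sigma$ is the sample covariance. Completing the square shows that $\hat f_\alpha$, after normalization, is a mixture of $n$ normal densities with covariance $h^2\{1+(2-\alpha)h^2\}\hat\Sigma$. The following result therefore covers every data-based choice of $\alpha$ and $h$.

PROPOSITION 3. *Let $g$ be standard normal, and suppose that $d\to\infty$, $n/d^2\to\infty$ and $\log n=o(d^{1/3})$. For every $\delta>0$ there is a sequence of densities $f\in\mathcal F_{\rm Lip}(L)$ such that, with probability tending to one,*

$$\mathrm{KL}(f,\bar f)\ge L^2/6-\delta$$

*for every mixture $\bar f$ of at most $n$ normal densities whose covariances are multiples of $\hat\Sigma$.*

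In contrast, Theorem 1 with slowly increasing $k$ shows that the error of $\hat f$ tends to zero in probability, uniformly on $\mathcal F_{\rm Lip}(L)$, as soon as $\log n/\log d\to\infty$. The parametric start does remove the curse of dimensionality, but the adjustments (1.1) cannot realize this gain.

**6. Supplements.** This section records two further properties of $\hat f$ and the limits of the theory.

6.1. *Behavior in the model.* Suppose that $f$ is normal and $m/n\to0$ in Setting N. The total variation distance from $\hat g$ to $f$ is $O_p(d/\sqrt n)$, and $\Delta(f,F_n)=O_p(\sqrt{m/n})$. Both are $o_p(\tau)$. Hence $\hat f$ equals the maximum likelihood fit with probability tending to one.

6.2. *An explicit bound.* The constants $C$ and $c$ in Theorems 1–3 come from a compactness argument and are not explicit. An explicit bound is available at the cost of a logarithmic factor.

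PROPOSITION 4. *In Setting* P, *let $n\ge m$ and $\int f^2/g\le M$. With probability at least $1-C_0\tau$,*

$$\mathrm{KL}(f,\hat f)\le\Bigl(2+\log\frac M{\tau^2}\Bigr)\Bigl\{\frac{J(f,g)}{2\lambda_{m+1}}+7\tau\Bigr\}.$$

6.3. *Scope.* The radii $K$ and $L$ are arbitrary but do not grow with $d$. Unknown parameters are treated only for the normal model. The results concern sample size, and no claim is made about computing time.

**7. Proofs.** We first collect standard facts and prove three lemmas about a limit space. The upper and lower bounds then follow in turn.

7.1. *Preliminaries.* We translate $g$ to have mean zero, and in Setting N we take it to be standard normal. Function norms are those of $L^p(g)$, and $P_t=e^{t\mathcal L}$. Constants $C$ may depend on $A$ and on other fixed parameters, but not on $g$, $d$ or $m$. For the following facts see Bakry, Gentil and Ledoux (2014), Chapters 3–5.

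Each $V_i$ becomes uniformly convex after the addition of a bounded function, with bounds depending only on $A$. Hence $g$ satisfies a logarithmic Sobolev inequality with constant $C$. Consequently $P_t$ is hypercontractive, and centered 1-Lipschitz functions $u$ satisfy $\int e^{u^2/C}g\le2$. Let $e_{i,a}$, $a\ge1$, be the nonconstant orthonormal eigenfunctions of the $i$th marginal. The eigenvalue of $e_{i,a}$ is at least $a/C$, by the min–max principle and comparison with a normal density [Milman (2018)].

The condition $V_i''\ge-A$ gives

$$\begin{gathered}|\nabla P_tu|\le e^{At}P_t|\nabla u|,\qquad|\nabla P_tu|^2\le C_tP_t(u^2),\\ (P_tu)^2(y)\le P_t(u^2)(x)\,e^{C_t|x-y|^2},\end{gathered}\tag{7.1}$$

the last being the inequality of Wang (1997). Say that $u$ has *band* $b$ if it is a combination of eigenfunctions with eigenvalues at most $b$. Then $u=P_tv$ with $\|v\|_2\le e^{bt}\|u\|_2$, so hypercontractivity and (7.1) yield

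$$\|u\|_p+\|\nabla u\|_p\le C_{p,b}\|u\|_2,\qquad p<\infty.\tag{7.2}$$

If $e=e_{i,a}$ has band $b$, then $e^2+e'^2\le CP_1(e^2)$. Apply the last inequality in (7.1) to $e^2$ and average $x$ over a bounded interval of probability at least $1/2$. This shows that

$$\sup_{|t|\le R}\{|e_{i,a}(t)|+|e'_{i,a}(t)|\}\le C_{b,R}.\tag{7.3}$$

We often use the entropy inequality and its consequence for sets:

$$\int Fp\le\mathrm{KL}(p,g)+\log\int e^Fg,\qquad p(B)\log\frac1{g(B)}\le\mathrm{KL}(p,g)+\log2.\tag{7.4}$$

These hold on any probability space, and optimizing the first over bounded $F$ recovers $\mathrm{KL}(p,g)$.

Finally, let $g$ be standard normal, and let $\tilde g$ be the $N(\mu,S)$ density, where $S$ has eigenvalues $s_i$. Then

$$\begin{aligned}2\,\mathrm{KL}(\tilde g,g)&=|\mu|^2+\sum_i(s_i-1-\log s_i),\\ \int\sqrt{g\tilde g}&=e^{-\mu^T(I+S)^{-1}\mu/4}\prod_i\Bigl(\frac{2\sqrt{s_i}}{1+s_i}\Bigr)^{1/2}.\end{aligned}\tag{7.5}$$

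For a sequence of such pairs, three conditions are therefore equivalent: $\mathrm{KL}(\tilde g,g)$ is bounded; $\int\sqrt{g\tilde g}$ is bounded away from zero; and $|\mu|$, $\|S-I\|_{\rm HS}$ and $\|S^{-1}\|_{\rm op}$ are bounded. We then call $\tilde g$ *close* to $g$. In that case the quadratic polynomial $\ell=\log(g/\tilde g)$ is bounded in $L^2(g)$ and in $L^2(\tilde g)$, and $e^{-\ell}$ is uniformly integrable under $g$. In Setting P we always have $\tilde g=g$ and $\ell=0$.

7.2. *The limit space.* Consider a sequence of $A$-regular starts, of arbitrary dimensions. The sequence index is suppressed, and limits are taken along a fixed free ultrafilter. Let $\Omega$ be the ultraproduct of the probability spaces $(\mathbb R^d,g)$, with its Loeb measure and expectation $\mathbf E$ [see Elek and Szegedy (2012)]. A tight sequence $u$ of Borel functions has a pointwise limit $u^\circ$, which is a random variable on $\Omega$. We use two standard properties.

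(i) If $u$ is uniformly integrable, then $\mathbf Eu^\circ=\lim\int ug$. If $u\ge0$, then $\mathbf Eu^\circ\le\lim\int ug$.

(ii) Every bounded random variable is almost surely the limit of a sequence with the same bounds.

A function has *order* $j$ if it has the form

$$\sum_{s_1,\dots,s_j}T(s_1,\dots,s_j)\,e_{s_1}\cdots e_{s_j},$$

where each $s_r$ is a pair $(i,a)$, and $T$ is symmetric and vanishes when a coordinate $i$ is repeated. Functions of different orders are orthogonal. For $j\ge2$, a *flattening* of $T$ is a matrix obtained by splitting its arguments into two nonempty groups, and $\|T\|_*$ is the largest operator norm of a flattening. For $j=1$, put $\|T\|_*=\max_s|T(s)|$.

A sequence is *banded* if it is bounded in $L^2$ and has a fixed band. It then involves boundedly many orders and boundedly many values of $a$. A banded sequence is *flat* if it has mean zero and $\|T\|_*\to0$ for each of its components of positive order.

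Let $\mathcal H_j\subset L^2(\Omega)$ be the closure of the limits of banded sequences of order $j$, and let $\mathcal H=\bigoplus_{j\ge0}\mathcal H_j$. The part of a function $u$ above band $b$ has norm at most $\|\nabla u\|_2/\sqrt b$. Hence

$$u^\circ\in\mathcal H\quad\text{whenever }\|u\|_2+\|\nabla u\|_2\text{ is bounded}.\tag{7.6}$$

The operators $P_1$ induce a positive self-adjoint contraction on $\mathcal H$ with dense range, which we write as $e^{-\Lambda}$. By polynomial approximation, $\chi(\Lambda)u^\circ=\{\chi(-\mathcal L)u\}^\circ$ for banded $u$ and continuous, compactly supported $\chi$. The limits of sequences of a given band form a closed subspace, because ultraproducts of Hilbert spaces are complete. So if $\chi$ is supported in $[0,b]$, every element of $\chi(\Lambda)\mathcal H$ is the limit of a sequence of band $b$.

For $u,v$ of orders $j,l\ge1$, let $u\diamond v$ be the component of $uv$ of order $j+l$. For $j\ge2$, let $\mathcal D_j\subset\mathcal H_j$ be the closed span of the limits $(u\diamond v)^\circ$, where $u,v$ are banded with orders adding to $j$. Let $\mathcal D_1$ be the closed span of the limits of single eigenfunctions $e_{i,a}$ of bounded eigenvalue, where $i$ may vary along the sequence. Put

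$$\mathcal G=\bigoplus_{j\ge1}(\mathcal H_j\ominus\mathcal D_j).$$

Since $P_1(u\diamond v)=P_1u\diamond P_1v$, the spaces $\mathcal D_j$ and $\mathcal G$ are invariant under bounded functions of $\Lambda$.

A centered banded sequence is flat if and only if its limit lies in $\mathcal G$. This is immediate for order one. For order $j\ge2$, its inner product with $u\diamond v$ is $j!$ times a flattening of $T$ evaluated at the tensors of $u$ and $v$. Conversely, the leading singular vectors of a flattening are themselves tensors of banded functions. In particular, limits of flat sequences are dense in $\mathcal G$.

LEMMA 1. *Let $u$ be flat of order $j$, and let $v$ be banded of order at most $j$. Then $\max_i\|\partial_iu\|_2\to0$ and $\operatorname{Var}_g(\nabla u\cdot\nabla v)\to0$.*

PROOF. Let $T,T'$ be the tensors of $u,v$. The sum of the squared entries of $T$ that involve a given coordinate is at most $C\|T\|_*^2$. This proves the first assertion.

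For the second, by bilinearity we may fix the value of $a$ in each argument of $T$ and $T'$, so that both are indexed by coordinates. Sort the terms of $\nabla u\cdot\nabla v$ according to which arguments of the two tensors coincide. At least one pair does. Each shared coordinate carries a product of two eigenfunctions or of their derivatives, which is bounded in $L^2$ by (7.2). Write this product as its mean plus a centered function. Then $\nabla u\cdot\nabla v$ is a sum of boundedly many expressions

$$\sum_{c,s,s'}\Bigl\{\sum_{c'}w(c')\,T(c,c',s)\,T'(c,c',s')\Bigr\}\Pi_{c,s,s'}.$$

Here $c$ lists the shared coordinates with a centered factor, $c'$ lists those with a mean, and $s,s'$ list the unshared coordinates. The weights $w$ are bounded. The function $\Pi_{c,s,s'}$ is a product of centered functions of the distinct coordinates in $c,s,s'$, and it is bounded in $L^2$.

Products on different sets of coordinates are orthogonal. The squared norm of the expression is therefore at most $C$ times the sum of the squared braces. If $c$ is nonempty, the Cauchy–Schwarz inequality bounds that sum by

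$$C\sum_c\|T(c,\cdot)\|_{\rm HS}^2\,\|T'(c,\cdot)\|_{\rm HS}^2\le C\|T\|_*^2.$$

If $c$ is empty and $s$ is not, the braces are entries of a matrix product, and the sum is at most $C\|T\|_*^2\|T'\|_{\rm HS}^2$. If $c$ and $s$ are both empty, then so is $s'$, and the expression is constant. □

Let $\mathcal C$ be the $\sigma$-field generated by the limits $x_i^\circ$ of all sequences of single coordinates. The proof of normality below follows Nualart and Ortiz-Latorre (2008).

LEMMA 2. *The space $\mathcal G$ is a centered Gaussian space independent of $\mathcal C$. Every element of $\mathcal H$ is measurable with respect to $\sigma(\mathcal C,\mathcal G)$.*

PROOF. Let $u$ be flat and put $U=u^\circ$. The sequence $v=(-\mathcal L)^{-1}u$ is flat, since $v^\circ=\Lambda^{-1}U\in\mathcal G$. Let $h$ be a fixed smooth function of finitely many coordinates, bounded together with its gradient. Integration by parts gives

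$$\int ue^{itu}h\,g=\int\nabla v\cdot\nabla(e^{itu}h)\,g.$$

By Lemma 1, $\nabla v\cdot\nabla u\to\mathbf EU^2$ and $\nabla v\cdot\nabla h\to0$ in $L^2$. Thus $\psi(t)=\mathbf E(e^{itU}h^\circ)$ satisfies $\psi'(t)=-t\,\mathbf E(U^2)\psi(t)$. So $U$ is centered normal and independent of $\mathcal C$. The first assertion follows by linearity and density.

For the second, we use induction on $j$. It suffices to consider $\mathcal D_j$. The elements of $\mathcal D_1$ are $\mathcal C$-measurable by (7.3). For $j\ge2$, write

$$u\diamond v=uv-(uv-u\diamond v).\tag{7.7}$$

The factors $u,v$ have orders below $j$. The last term has only components of order below $j$, and its limit is in $\mathcal H$ by (7.2) and (7.6). The induction hypothesis applies to all three. □

Given $\omega\in(0,\infty]$, split $\mathcal G=\mathcal G^-\oplus\mathcal G^+$ according to the spectral intervals $[0,\omega)$ and $[\omega,\infty)$ of $\Lambda$. Put $\mathcal B=\sigma(\mathcal C,\mathcal G^-)$. By Lemma 2, $\mathcal G^+$ is independent of $\mathcal B$. Call a sequence *low* if it is a single coordinate or is flat with a band $b<\omega$. The limits of low sequences generate $\mathcal B$.

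When $g$ is standard normal, we also have

$$q^\circ\text{ is $\mathcal B$-measurable for $L^2$-bounded polynomials $q$ of fixed degree }b<\omega.\tag{7.8}$$

This follows from the same induction on the order. The projection of $q^\circ$ on $\mathcal G$ lies in $\mathcal G^-$. The spectrum consists of integers, so the part of $\mathcal D_j$ with spectrum in $[0,b]$ is spanned by limits $(u\diamond v)^\circ$ with $\deg u+\deg v\le b$. All terms in (7.7) then have degree at most $b$.

LEMMA 3. (a) *If $\|u\|_2+\|\nabla u\|_2$ is bounded and $U=u^\circ$, then*

$$\mathbf E\Bigl[U^2\log\frac{U^2}{\mathbf E(U^2\mid\mathcal B)}\Bigr]\le\frac2\omega\lim\|\nabla u\|_2^2.$$

(b) *If $\int ug=0$ and $|\nabla u|\le1$, then for all real $t$,*

$$\mathbf E\bigl[e^{t\{U-\mathbf E(U\mid\mathcal B)\}}\bigm|\mathcal B\bigr]\le e^{t^2/(2\omega)}.$$

(c) *If $g$ is standard normal and $\omega>1$, then* (b) *also holds under $|S^{1/2}\nabla u|\le1$, where $S$ is the covariance of a normal density close to $g$.*

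PROOF. By (7.6) and Lemma 2, $U$ is a function of countably many variables $Y_l=y_l^\circ$ and $Z_l=z_l^\circ$. Here the $z_l$ are low, the $y_l$ are flat, and the $Y_l$ are orthonormal in $\mathcal G^+$. If $\mathcal G^+=\{0\}$ there is nothing to prove. Let $Y,Z$ consist of the first $r$ members of each list, and put $U_r=\mathbf E(U\mid Y,Z)$.

For a smooth, compactly supported function $F=(F_1,\dots,F_r)$, consider the vector field

$$\zeta=\sum_lF_l(y,z)\nabla v_l,\qquad v_l=(-\mathcal L)^{-1}y_l.$$

Lemma 1 gives, in $L^2$,

$$\nabla y_{l'}\cdot\nabla v_l\to\delta_{ll'},\qquad\nabla z_{l'}\cdot\nabla v_l\to0,\qquad\nabla v_{l'}\cdot\nabla v_l\to\mathbf E(Y_{l'}\Lambda^{-1}Y_l).$$

The last matrix is at most $\omega^{-1}I$, so $|\zeta|^\circ\le\omega^{-1/2}|F(Y,Z)|$. Integration by parts yields

$$\mathbf E\Bigl[U_r\sum_l\Bigl(Y_lF_l-\frac{\partial F_l}{\partial y_l}\Bigr)(Y,Z)\Bigr]=\lim\int\nabla u\cdot\zeta\;g.\tag{7.9}$$

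The modulus of the right side is at most $\omega^{-1/2}(\mathbf E|F|^2)^{1/2}\lim\|\nabla u\|_2$ in case (a), and at most $\omega^{-1/2}\mathbf E|F|$ in case (b).

The vector $Y$ is standard normal and independent of $Z$. By duality, (7.9) shows that $U_r$ has a weak gradient in $y$ for almost every value of $Z$, and that

$$\mathbf E|\nabla_yU_r|^2\le\omega^{-1}\lim\|\nabla u\|_2^2\quad\text{in (a)},\qquad|\nabla_yU_r|\le\omega^{-1/2}\quad\text{in (b)}.$$

Apply the Gaussian logarithmic Sobolev inequality in (a), and Gaussian concentration in (b), conditionally on $Z$. Since $Y$ is independent of $\mathcal B$, this gives both assertions for $U_r$. Now $U_r\to U$ in $L^2$, and Fatou's lemma along a subsequence gives them for $U$. In (a) it is applied to the nonnegative function $a\log(a/b)-a+b$.

For (c), we have $|\nabla u\cdot\zeta|\le|\zeta|+|B\zeta|$, where $B=S^{-1/2}-I$ has bounded Hilbert–Schmidt norm. Moreover,

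$$\|B\nabla v_l\|_2\le\|B\|_{\rm HS}\max_{|w|=1}\|\nabla(w\cdot x)\cdot\nabla v_l\|_2.$$

The function on the right has vanishing variance by Lemma 1. Its mean $\int(w\cdot x)y_l\,g$ also vanishes in the limit, because $w\cdot x$ has eigenvalue $1<\omega$. Thus the bound on (7.9) is unchanged. □

7.3. *Upper bounds.* In this subsection $\omega=\lim\lambda_{m+1}$, so every low sequence belongs to $\mathcal T$ along the ultrafilter.

Suppose that $f/g$ is uniformly integrable with limit $\rho$, and that $\Delta(p,f)\to0$. Let $z$ be a finite vector of low sequences. The distribution functions of any linear combination of its entries under $p$ and $f$ differ by at most $\Delta(p,f)$. The Cramér–Wold theorem therefore gives

$$\lim\int F(z)\,p=\mathbf E[\rho F(z^\circ)]\qquad\text{for bounded continuous }F.\tag{7.10}$$

PROOF OF PROPOSITION 1. Suppose that (3.2) fails along a sequence with $\Delta(p,f)\to0$. Put $\rho=(f/g)^\circ$ and $\sigma=\mathbf E(\rho\mid\mathcal B)$. By (7.8), $\ell^\circ$ is $\mathcal B$-measurable. The $L^2$ bound in (3.1) supplies uniform integrability, so

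$$\lim\mathrm{KL}(f,\tilde g)=\mathbf E(\rho\log\rho)+\mathbf E(\sigma\ell^\circ).$$

By (7.4) and (7.10),

$$\lim\mathrm{KL}(p,\tilde g)\ge\mathbf E[\sigma F(z^\circ)]-\log\mathbf Ee^{F(z^\circ)-\ell^\circ}.$$

Every bounded $\mathcal B$-measurable variable is a bounded almost sure limit of variables $F(z^\circ)$. Taking the supremum gives

$$\lim\mathrm{KL}(p,\tilde g)\ge\mathbf E(\sigma\log\sigma)+\mathbf E(\sigma\ell^\circ).$$

The difference of the two limits is at most $\mathbf E[\rho\log(\rho/\sigma)]$. Lemma 3(a) with $u=\sqrt{f/g}$ bounds this by $\lim J(f,g)/(2\omega)$, a contradiction. □

PROOF OF THEOREM 1. In Setting N, the normal density $g_f$ with the same first two moments as $f$ satisfies $\mathrm{KL}(g_f,g)\le\mathrm{KL}(f,g)\le\log M$. So $g_f$ is close to $g$. By the Cauchy–Schwarz inequality, $\int x_i^2x_j^2f\le\sqrt{105M}$. The sample first and second moments thus have total mean squared error at most $Cd^2/n$, and $d^2\le2m$. If $n/m$ is large, it follows that $\mathrm{KL}(\hat g,g)$ is bounded in terms of $M$ with probability at least $1-\delta/2$. In Setting P this distance is zero.

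On the event in (2.1), $f$ is feasible in (2.2) and $\Delta(\hat f,f)\le2\tau$. Combine (2.3), applied to $f$, with Proposition 1, applied to $p=\hat f$ and $\tilde g=\hat g$ with a suitably enlarged $M$. □

PROOF OF PROPOSITION 2. Suppose that $\mathcal R(f_0,\tau_0)>\delta$ along a sequence with $\tau_0\to0$ and $\mathrm{KL}(f_0,g)\le K$. The ratios $f_0/g$ are uniformly integrable. Put

$$\sigma=\mathbf E\{(f_0/g)^\circ\mid\mathcal B\},\qquad\sigma_R=\frac{\min(\sigma,R)}{\mathbf E\min(\sigma,R)},\quad R\ge1.$$

Fix $R$. By (ii), there are densities $s$ with $s/g$ uniformly bounded and $(s/g)^\circ=\sigma_R$. By the definition (2.4), there are $f$, $\tilde g$ and a test function $\varphi$ for $W_{\tilde g}$ such that $\Delta(f,f_0)\to0$, $\mathrm{KL}(f,\tilde g)\le K$, $\int\varphi g=0$ and

$$\lim\int\varphi\,(f-s)\ge\sqrt{2\kappa/\omega}+\delta,\qquad\kappa=\lim\mathrm{KL}(f,\tilde g).\tag{7.11}$$

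The constants below do not depend on $R$.

We first check that $\tilde g$ is close to $g$ in Setting N. The set $B=\{\tilde g>g\}$ is defined by a quadratic polynomial, so $f_0(B)+f(B^c)\ge1/2$ along the ultrafilter. On the other hand, $g(B)+\tilde g(B^c)\le\int\sqrt{g\tilde g}$. The second inequality in (7.4) now bounds this affinity below in terms of $K$.

It follows that $\ell$ is bounded in $L^2(\tilde g)$. As a quadratic polynomial in normal variables, it satisfies $\int e^{|\ell|/C}\tilde g\le2$. By (7.4), $\int|\ell|f\le C$, and hence $\mathrm{KL}(f,g)\le C$. In both settings $\varphi$ is $C$-Lipschitz. Therefore $\int e^{\varphi^2/C}g\le2$ and $\int\varphi^2f\le C$. In particular, $f/g$ and $\varphi f/g$ are uniformly integrable.

Put $\rho=(f/g)^\circ$, $\Phi=\varphi^\circ$ and $\Phi_0=\mathbf E(\Phi\mid\mathcal B)$. Equation (7.10) shows that $\mathbf E(\rho\mid\mathcal B)=\sigma$. Property (i) and Jensen's inequality give

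$$\mathbf E[\rho\log(\rho e^{\ell^\circ})]\le\kappa,\qquad\mathbf E(\rho\log\rho)\le C,\qquad\mathbf Ee^{\Phi_0^2/C}\le2.$$

Thus $\mathbf E(\sigma\Phi_0^2)=\mathbf E(\rho\Phi_0^2)\le C$ by (7.4). Since $\sigma_R$ is $\mathcal B$-measurable,

$$\lim\int\varphi\,(f-s)=\mathbf E[\rho(\Phi-\Phi_0)]+\mathbf E[(\sigma-\sigma_R)\Phi_0].$$

The variable $e^{-\ell^\circ}$ is $\mathcal B$-measurable with mean one. For $t>0$, (7.4) and Lemma 3(b), (c) give

$$t\,\mathbf E[\rho(\Phi-\Phi_0)]\le\kappa+\log\mathbf Ee^{-\ell^\circ+t(\Phi-\Phi_0)}\le\kappa+\frac{t^2}{2\omega}.$$

Optimizing over $t$, as in Bobkov and Götze (1999), bounds the first term by $\sqrt{2\kappa/\omega}$. The second term is at most $C\{\mathbf E[\sigma(1-\sigma_R/\sigma)^2]\}^{1/2}$, which tends to zero as $R\to\infty$ by dominated convergence. For large $R$ this contradicts (7.11). □

PROOF OF THEOREM 2. On the event in (2.1), the density $f_0$ in the definition of $\check f$ exists and satisfies $\Delta(f,f_0)\le3\tau$. Hence

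$$W_g(f,\check f)\le\sqrt{2\,\mathrm{KL}(f,g)/\lambda_{m+1}}+\mathcal R(f_0,3\tau)+\tau.$$

Proposition 2 completes the proof. □

7.4. *Lower bounds.* We need many flat functions, and a way to make them globally Lipschitz.

LEMMA 4. *Given $A,b_0,\eta>0$, there is $c_1>0$ with the following property. If $\lambda_m\le b_0$ and $c_1m\ge1$, there are at least $e^{c_1m}$ functions of a common positive order, with band $\lambda_m$, norm one and $\|T\|_*\le\eta$, whose pairwise inner products have modulus at most $\eta$.*

PROOF. Each of the first $m$ nonconstant eigenfunctions involves at most $j_0=Cb_0$ coordinates, and boundedly many involve the same set of coordinates. Hence there is a family $\mathcal S$ of at least $m/C$ sets of equal size such that $e_S=\prod_{i\in S}e_{i,1}$ has band $\lambda_m$ for each $S\in\mathcal S$.

Fix $\eta'\in(0,1)$. If some coordinate belongs to more than a fraction $\eta'$ of the sets, keep only those sets and delete that coordinate from them. This preserves the band. After at most $j_0$ steps we obtain $N\ge(\eta')^{j_0}m/C$ sets, with no coordinate in more than $\eta'N$ of them. For large $m$ we have $N\ge2$, so the sets are nonempty.

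For independent random signs $\epsilon_S$, let $y=N^{-1/2}\sum_S\epsilon_Se_S$. If the order is one, then $\|T\|_*^2=1/N\le\eta'$. Otherwise, for each flattening,

$$\|T\|_{\rm op}^4\le\sum_{s,t,s',t'}T(s,s')\,T(t,s')\,T(t,t')\,T(s,t').$$

A term has nonzero expectation only if $s=t$ or $s'=t'$ as sets. It is then determined, up to boundedly many choices, by two intersecting members of the family. There are at most $j_0\eta'N^2$ such pairs, and each term is at most $N^{-2}$. Thus $E\|T\|_*^4\le C\eta'$. For small $\eta'$, at least half of the sign vectors satisfy $\|T\|_*\le\eta$.

Select among them greedily. By Hoeffding's inequality, the condition on inner products removes at most a fraction $2e^{-\eta^2N/2}$ of all sign vectors at each step. This produces at least $e^{\eta^2N/2}/4$ functions. □

LEMMA 5. *Let $w:\mathbb R^d\to[-R,R]^r$ be a sequence of smooth maps, with $R$ and $r$ fixed. Let $a$ be a sequence of numbers bounded away from zero and infinity. If $e=(\|\nabla w\|_{\rm op}-a)_+$ tends to zero in $L^2$, there are $a$-Lipschitz maps $\Psi:\mathbb R^d\to[-R,R]^r$ with $\|\Psi-w\|_2\to0$.*

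PROOF. Fix $t>0$. The set $G=\{P_t(e^2)\le\|e\|_2\}$ has probability tending to one. By (7.1), at every point within distance $2R\sqrt r/a$ of $G$,

$$\|\nabla P_tw\|_{\rm op}\le e^{At}(a+P_te)\le e^{At}a+o(1).$$

So $P_tw$ is Lipschitz on $G$ with this constant. For nearby points this follows by integrating along the segment, and for distant points it follows from the bound on $w$.

Extend this restriction to $\mathbb R^d$ by Kirszbraun's theorem, project onto the cube, and rescale to Lipschitz constant $a$. Since $\|w-P_tw\|_2^2\le t\|\nabla w\|_2^2$, the resulting map is within $C(1-e^{-At}+\sqrt t)+o(1)$ of $w$ in $L^2$. As $t$ is arbitrary, the distance from $w$ to the set of such maps tends to zero. □

PROOF OF THEOREM 3. Put $b=\lambda_m$. Both assertions are trivial for large $b$, so we may assume that $1/C\le b\le b_0$.

Let $h(t)=R\tanh(t/R)$, and tilt the standard normal law on the line by $e^{\beta h}$. Let $\kappa_R$ be the Kullback–Leibler distance of the tilted law from the normal law, and let $\mu_R$ be the tilted mean of $h$. As $R\to\infty$, $\kappa_R\to\beta^2/2$ and $\mu_R\to\beta$, uniformly for bounded $\beta$.

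For each $y$ in the family of Lemma 4, let $w_y$ be the $L^2(g)$ projection of $h(y)$ onto the set of $\sqrt b$-Lipschitz functions bounded by $R$. Define

$$f_y=g\,e^{\beta w_y}\Big/\int e^{\beta w_y}g.\tag{7.12}$$

Then $f_y\in\mathcal F_{\rm Lip}(\beta\sqrt b)$ and $\mathrm{KL}(f_y,g)\le2\beta R$.

Fix $R$, an integer $r$, a bound on $\beta$ and $\epsilon>0$. We claim that, if $\eta$ is small enough, any distinct members $y_1,\dots,y_r$ and any distribution $s$ satisfy

$$|\mathrm{KL}(f_{y_l},g)-\kappa_R|\le\epsilon,\tag{7.13}$$

$$\max_l\mathrm{KL}(f_{y_l},s)\ge\kappa_R-e^{2\beta R}/r-\epsilon,\tag{7.14}$$

$$\max_lW(f_{y_l},s)\ge\mu_R\sqrt{(1-1/r)/b}-\epsilon.\tag{7.15}$$

Otherwise take a sequence of counterexamples with $\eta\to0$. The $y_l$ are then flat, and by Lemma 2 their limits $Y_l$ are independent standard normal variables. By Lemma 1, the matrix $(\nabla y_l\cdot\nabla y_{l'})$ converges in $L^2$ to a constant matrix. Since the $y_l$ have band $b$, this matrix is at most $(\lim b)I$.

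Lemma 5 now gives $\sqrt b$-Lipschitz maps $\Psi$ with $\Psi^\circ=(h(Y_1),\dots,h(Y_r))$. In particular $w_{y_l}^\circ=h(Y_l)$. The limits of the ratios $f_{y_l}/g$ are therefore independent copies of the tilt above, which proves (7.13).

Let $f_*$ be the average of the $f_{y_l}$. Then

$$\frac1r\sum_l\mathrm{KL}(f_{y_l},s)\ge\frac1r\sum_l\mathrm{KL}(f_{y_l},f_*)=\frac1r\sum_l\mathrm{KL}(f_{y_l},g)-\mathrm{KL}(f_*,g).$$

By independence, $\mathrm{KL}(f_*,g)\le\operatorname{Var}_g(f_*/g)\le e^{2\beta R}/r+o(1)$. This proves (7.14).

Finally, $\sqrt b\,W(f_{y_l},s)\ge|\int\Psi f_{y_l}-\int\Psi\,ds|$. Up to $o(1)$, the vectors $\int\Psi f_{y_l}$ are $\mu_R$ times the coordinate vectors of $\mathbb R^r$. The smallest ball containing these has radius $\mu_R\sqrt{1-1/r}$. This proves (7.15) and the claim.

For the Kullback–Leibler loss take $\beta=L/\sqrt b$. For the Wasserstein loss take $\beta$ slightly below $\sqrt{2K}$. Then choose $R$ large, $r$ large and $\epsilon$ small, in that order. By (7.12) and (7.13), every $f_y$ lies in the required class. By (7.14) or (7.15), any one distribution has loss below the bound of the theorem for fewer than $r$ of the $f_y$.

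Let $\pi$ be the probability that $\bar f$ has loss below that bound when $y$ is chosen uniformly and the data come from $f_y$. If the data came from $g$ instead, this probability would be at most $re^{-c_1m}$. The Kullback–Leibler distance between the two joint laws is at most $2n\beta R$. By (7.4),

$$\pi\,(c_1m-\log r)\le2n\beta R+\log2.$$

If $1\le n\le cm$ with $c$ small, then $m$ is large enough for Lemma 4, and $\pi\le\delta$. □

PROOF OF COROLLARY 1. Let $k$ be the exponent. An eigenfunction with eigenvalue below $(k+1)\lambda_1$ involves at most $k$ coordinates and boundedly many values of $a$. The number $m$ of such nonconstant eigenfunctions therefore satisfies $d\le m\le Cd^k$. Theorems 1 and 2 with small $\delta$ give the upper bounds.

There are at least $\binom dk$ eigenfunctions with eigenvalue $k\lambda_1$. Theorem 3 with $m=\binom dk$ gives the lower bounds, because the ratio in the exponent is strictly larger than $k$. □

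7.5. *Remaining propositions.*

PROOF OF PROPOSITION 3. Let $N=\lfloor d/3\rfloor$ and $y=N^{-1/2}\sum_{i\le N}x_{3i-2}x_{3i-1}x_{3i}$. This sequence is flat with eigenvalue 3. Take $f=f_y$ from (7.12) with $b=3$ and $\beta=L/\sqrt3$, and choose $R$ so that $\kappa_R>L^2/6-\delta$. The limits below hold along every ultrafilter, and hence in the usual sense.

By (7.8) with $\omega=3$, $y^\circ$ is independent of the limits of $L^2$-bounded quadratic polynomials. The mean of $f$ therefore tends to zero, and its covariance tends to $I$ in Hilbert–Schmidt norm. Since $n/d^2\to\infty$, we get $\|\hat\Sigma-I\|_{\rm HS}\to0$ in probability. Thus, uniformly, $\bar f$ is within $o_p(1)$ in total variation of a mixture of at most $n$ densities $N(c,s^2I)$.

Call such a component *near* if its affinity with $g$ is at least $n^{-2}$. By (7.5), near components satisfy $s\to1$ and $|c|^2=O(\log n)=o(d^{1/3})$ uniformly. Expanding the products in $y$ then gives $\|y(c+s\,\cdot)-y\|_2\to0$ uniformly. So $y$ is asymptotically standard normal under every near component.

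For each other component, take the set on which its density exceeds $g$, and let $B$ be the union of these sets. Then $g(B)\le1/n$, whence $f(B)\to0$, while each such component gives $B$ probability at least $1-n^{-2}$.

Let $F=\beta h(y)$ off $B$ and $F=-\beta R$ on $B$. With $Z$ standard normal,

$$\int Ff=\beta\mu_R+o(1),\qquad\int e^F\bar f\le Ee^{\beta h(Z)}+o_p(1).$$

By (7.4), $\mathrm{KL}(f,\bar f)\ge\kappa_R-o_p(1)$. □

PROOF OF PROPOSITION 4. Put $r=f/g$, and let $q$ be the projection of $\sqrt r$ on the first $m+1$ eigenfunctions. Then $\|\sqrt r-q\|_2^2\le J(f,g)/(4\lambda_{m+1})$. Let $R=M/\tau$, $s=\min(q^2,R)+\tau$ and $H=2+\log(R/\tau)$.

As a function of $q\in\mathcal T$, $\log s$ has total variation at most $2H$. On the event in (2.1) we therefore have $|\int(\hat f-f)\log s|\le4\tau H$. By (2.3) and (7.4),

$$\mathrm{KL}(f,\hat f)\le\int\{r\log(r/s)-r+s\}\,g+4\tau H.$$

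The expression in braces is at most $\{2+\log_+(r/s)\}(\sqrt r-\sqrt s)^2$, by elementary calculus. On $\{r\le R\}$ this is at most $2H\{(\sqrt r-q)^2+\tau\}$. On $\{r>R\}$ it is at most $r\{2+\log(r/\tau)\}\le Hr^2/R$, whose integral is at most $H\tau$. Adding these bounds completes the proof. □
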